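\documentclass[11pt]{article}
\usepackage[total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{THM}{Theorem}
\newtheorem{CON}[THM]{Conjecture}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{CLA}{Claim}[section]

\newcommand{\rC}{\overset{\rightharpoonup}{C}}
\newcommand{\lC}{\overset{\leftharpoonup}{C}}
\newcommand{\qqed}{\hfill$\blacksquare$\medskip}

\begin{document}
\title{Weaker degree sequence conditions for Hamiltonicity in tough graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a $t$-tough graph with degree sequence $d_1\le\dots\le d_n$. Ho\`ang conjectured in 1995 that $G$ is Hamiltonian if, whenever $d_i\le i<n/2$, at least $i-t+1$ vertices have degree at least $n-i$. Shan and Tanyel completed the proof of this conjecture. We show that $\lfloor i/t\rfloor$ such vertices suffice, for every real $t\ge1$. We also show that if $\lfloor i/t+t/2\rfloor$ such vertices are required, then all indices with $d_i>3n/t$ can be ignored. In particular, the conditions of P\'osa, Chv\'atal and Ho\`ang need to be checked only for $i\le 3n/t$. The proofs rest on a result about path covers and a result about cycles through vertices of small degree.
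\end{abstract}

\section{Introduction}

All graphs are finite and simple. Let $G$ be a graph. We write $\deg(v)$ for the degree of a vertex $v$ in $G$, and $u\sim v$ when $u$ and $v$ are adjacent. For a vertex set or subgraph $X$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$. A subscript indicates that the neighborhood is taken in another graph. A vertex is \emph{universal} if it is adjacent to all other vertices. For integers $p$ and $q$, the set of integers from $p$ to $q$ is denoted by $[p,q]$.

The \emph{degree sequence} $d_1,\dots,d_n$ of $G$ lists its degrees in non-decreasing order. Thus $d_{n+1-k}\ge d$ says that at least $k$ vertices have degree at least $d$. P\'osa~\cite{posa62} proved that a graph on $n\ge3$ vertices is Hamiltonian if $d_i>i$ for all $i<\frac n2$, and Chv\'atal~\cite{chvatal72} extended this as follows.

\begin{THM}\label{thm:chvatal}
A graph on $n\ge3$ vertices is Hamiltonian if its degree sequence satisfies $d_{n-i}\ge n-i$ whenever $d_i\le i<\frac n2$.
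\end{THM}

Write $c(G)$ for the number of components of $G$. Following Chv\'atal~\cite{chvatal73}, we call $G$ \emph{$t$-tough} if every $S\subseteq V(G)$ with $c(G-S)\ge2$ has size at least $t\cdot c(G-S)$. Ho\`ang~\cite{hoang} conjectured the next statement and proved it for $t\le3$. Ho\`ang and Robin~\cite{HR} settled $t=4$, and Shan and Tanyel~\cite{ST1} settled all $t\ge4$.

\begin{THM}\label{thm:ST}
Let $t\ge1$ be an integer. A $t$-tough graph on $n\ge3$ vertices is Hamiltonian if $d_{n-i+t}\ge n-i$ whenever $d_i\le i<\frac n2$.
\end{THM}

Ho\`ang also proposed a stronger statement, which allows the condition to fail at one index. We give it in the form used in~\cite{ST2,SW}.

\begin{CON}\label{con:hoang}
Let $t\ge1$ be an integer and $G$ be a $t$-tough graph on $n\ge3$ vertices. Suppose that $d_j+d_{n-j+t}\ge n$ whenever $t\le i<j<\frac n2$, $d_i\le i$ and $d_{n-i+t}<n-i$. Then $G$ is Hamiltonian.
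\end{CON}

Shan and Tanyel~\cite{ST2} proved Conjecture~\ref{con:hoang} for $t\ge4$, and Shan and Warren~\cite{SW} obtained pancyclicity from the same hypothesis for $t\ge7$. In these results toughness shifts an index by $t$, and about half of the vertices must still have degree about $\frac n2$ or more. For the minimum degree, toughness gains a factor instead. Bauer, Broersma, van den Heuvel and Veldman~\cite{BBHV} proved that a $t$-tough graph on $n\ge3$ vertices with $\delta(G)>\frac n{t+1}-1$ is Hamiltonian; see Sanka and Shan~\cite{SS} for the degree sum version. We obtain gains of this order for degree sequences.

\begin{THM}\label{main}
Let $t\ge1$ be a real number and $G$ be a $t$-tough graph on $n\ge3$ vertices with degree sequence $d_1,\dots,d_n$. Each of the following conditions implies that $G$ is Hamiltonian.
\begin{enumerate}[(1)]
\item For all $i<\frac n2$, $d_i\le i$ implies $d_{n+1-\lfloor i/t\rfloor}\ge n-i$.
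\item We have $t>\frac94$, and for all $i<\frac n2$, $d_i<i$ implies $d_{n+1-\lfloor i/t\rfloor}\ge n-i$.
\item For all $i<\frac n2$, $d_i\le\min\{i,\frac{3n}t\}$ implies $d_{n+1-\lfloor i/t+t/2\rfloor}\ge n-i$.
\end{enumerate}
\end{THM}

If $d_i\le i<\frac n2$, then $G$ is not complete and $i\ge\delta(G)\ge2t$, so the subscripts above lie in $[1,n]$. Theorem~\ref{thm:ST} asks for $i-t+1$ vertices of degree at least $n-i$, while (1) asks for $\lfloor i/t\rfloor$. These numbers agree for $t=1$, and the second is smaller for every $t>1$. So (1) contains Theorem~\ref{thm:ST}, and its proof uses no toughness closure lemma. Parts (2) and (3) have the following consequences, the first of which extends the theorem of~\cite{ST2} to $t=3$.

\begin{COR}\label{cor}
\begin{enumerate}[(1)]
\item Conjecture~\ref{con:hoang} holds for all $t\ge3$.
\item Theorem~\ref{thm:ST} remains true if its condition is imposed only for $i\le\frac{3n}t$.
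\end{enumerate}
\end{COR}

We do not claim that the constants in Theorem~\ref{main} are best possible. However, replacing $\lfloor i/t\rfloor$ by a function that is $o(i)$, for some integer $t$, would show that every $t$-tough graph $F$ can be covered by $t$ paths. Indeed, the join of $K_{tq}$ with $q$ disjoint copies of $F$ is $t$-tough and would satisfy the condition for large $q$, and a Hamilton cycle of the join meets some copy of $F$ in at most $t$ paths. Thus $F$ would have a path of linear length. For comparison, a recent result of Segal and Verstraete~\cite{SV} gives a cycle of length $\Omega(n^{1/20})$ in $15$-tough graphs.

Theorem~\ref{main} is derived from two results. As in~\cite{HR,ST1}, the universal vertices play a central role. A non-Hamiltonian graph is \emph{maximally non-Hamiltonian} if adding any missing edge makes it Hamiltonian.

\begin{THM}\label{thm:universal}
Let $t\ge1$ be real, and let $G$ be a $t$-tough maximally non-Hamiltonian graph on $n\ge3$ vertices with exactly $\omega\ge1$ universal vertices. Then the following hold.
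\begin{enumerate}[(1)]
\item Every non-universal vertex $y$ satisfies $n-1-\deg(y)\ge t(\omega+1)$.
\item $\lfloor\frac{n-1}2\rfloor\ge t(\omega+1)$.
\item If $t>6$ and $\omega>\frac t2+1$, then $d_j\le\min\{j,\frac{3n}t\}$ for some $j\in[1,n]$ with $j\ge t(\omega+1)-\frac{t^2}2$.
\end{enumerate}
\end{THM}

The second result is a toughness version of P\'osa's theorem. Up to a constant factor in the degree bound, it also extends the theorem of Bauer et al.

\begin{THM}\label{thm:posa}
Let $t\ge1$ be real and $G$ be a $t$-tough graph on $n\ge3$ vertices. If $d_i>i$ for all $i<\frac n2$ with $i\le\frac{3n}t$, then $G$ is Hamiltonian.
\end{THM}

We use the following consequences of the definition throughout. A non-complete $t$-tough graph $G$ on $n$ vertices has connectivity at least $2t$ and independence number $\alpha(G)\le\frac n{t+1}$. If $X$ is a nonempty independent set of $G$, then $|N(X)|\ge t|X|$, and $|N(X)|\ge t(|X|+1)$ if $X\cup N(X)\ne V(G)$.

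Section~2 deduces Theorem~\ref{main} and Corollary~\ref{cor} from Theorems~\ref{thm:universal} and~\ref{thm:posa}. These two theorems are proved in Sections~3 and~4.

\section{Proof of Theorem~\ref{main}}

The following closure lemma of Ho\`ang and Robin~\cite[Section 2.3]{HR} is needed only for part (2).

\begin{THM}\label{thm:HR}
Let $t>\frac94$, let $G$ be a $t$-tough graph on $n\ge3$ vertices, and let $x,y$ be distinct non-adjacent vertices with $\deg(x)+\deg(y)\ge n-2$. If $G+xy$ is Hamiltonian, then so is $G$.
\end{THM}

\noindent\emph{Proof of Theorem~\ref{main}.}
Suppose that $G$ is not Hamiltonian. Adding edges preserves $t$-toughness and each of the three conditions, so we may assume that $G$ is maximally non-Hamiltonian. Let $\omega\ge0$ be the number of universal vertices. Let $y$ be a non-universal vertex of largest degree, and let $x$ be a non-neighbor of $y$ of largest degree. Put
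\[
m=n-1-\deg(y)\quad\text{and}\quad k=\min\left\{m,\left\lfloor\tfrac{n-1}2\right\rfloor\right\}.
\]

\begin{CLA}\label{cl:k}
We have $d_k\le k$, with strict inequality if $t>\frac94$. Moreover, $k\ge t(\omega+1)$ and $d_{n-\omega}<n-k$.
\end{CLA}

\begin{proof}
The $m$ non-neighbors of $y$ have degree at most $\deg(x)$, so $d_k\le d_m\le\deg(x)$. By maximality, $G$ has a Hamilton path from $x$ to $y$. On this path the predecessor of a neighbor of $x$ is not adjacent to $y$, so $\deg(x)+\deg(y)\le n-1$. Together with $\deg(x)\le\deg(y)$, this gives $\deg(x)\le k$. If $t>\frac94$, then $\deg(x)+\deg(y)\le n-3$ by Theorem~\ref{thm:HR}, which gives $\deg(x)\le k-1$.

The bound $k\ge t(\omega+1)$ follows from $k\ge\deg(x)\ge2t$ if $\omega=0$, and from Theorem~\ref{thm:universal}(1) and (2) otherwise. Finally, $d_{n-\omega}=\deg(y)<n-m\le n-k$.
\end{proof}

By Claim~\ref{cl:k}, $d_{n+1-\lfloor k/t\rfloor}\le d_{n-\omega}<n-k$. Thus conditions (1) and (2) both fail.

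It remains to show that (3) fails. For $t\le6$, condition (3) implies (1), so let $t>6$. There is an index $j$ with
\[
d_j\le\min\left\{j,\tfrac{3n}t\right\}\quad\text{and}\quad j\ge t(\omega+1)-\tfrac{t^2}2.
\]
If $\omega>\frac t2+1$, this is Theorem~\ref{thm:universal}(3). Otherwise, Theorem~\ref{thm:posa} gives $j$ with $d_j\le j\le\frac{3n}t$, and $j\ge\delta(G)\ge2t\ge t(\omega+1)-\frac{t^2}2$.

Let $i=\min\{j,k\}$. Then $i<\frac n2$, $d_i\le\min\{i,\frac{3n}t\}$ and $\lfloor i/t+t/2\rfloor\ge\omega+1$. Hence
\[
d_{n+1-\lfloor i/t+t/2\rfloor}\le d_{n-\omega}<n-k\le n-i,
\]
so (3) fails as well.
\qqed

\begin{proof}[Proof of Corollary~\ref{cor}]
In each part, suppose that $G$ satisfies the hypothesis but is not Hamiltonian.

(1) By Theorem~\ref{main}(2), some $j<\frac n2$ has $d_j<j$ and $d_{n+1-\lfloor j/t\rfloor}<n-j$. Since $j>2t$, we have $\lfloor j/t\rfloor\le j-t$, and so $d_{n+1-j+t}<n-j$. For $i=j-1$ we get $d_i\le i$, $d_{n-i+t}<n-i$ and $d_j+d_{n-j+t}<n$, a contradiction.

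(2) We may assume $t>6$. By the theorem of Bauer et al., $2t\le\delta(G)<\frac nt$. We verify condition (3) of Theorem~\ref{main}. Let $i<\frac n2$ satisfy $d_i\le\min\{i,\frac{3n}t\}$, and put $i'=\min\{i,\lfloor\frac{3n}t\rfloor\}$. Then $d_{i'}\le i'$, so at least $i'-t+1$ vertices have degree at least $n-i'\ge n-i$. If $i'=i$, then $i'-t+1\ge\frac it+\frac t2$ because $i\ge2t$. Otherwise, $i'-t+1>\frac{3n}t-t>\frac n{2t}+\frac t2>\frac it+\frac t2$. Thus $G$ is Hamiltonian, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:universal}}

Let $\Omega$ be the set of universal vertices, let $F=G-\Omega$, and let $p=\omega+1\ge2$. A \emph{path cover} of $F$ is a set of disjoint paths of $F$ containing all its vertices. A path cover with at most $\omega$ paths could be joined through $\Omega$ into a Hamilton cycle of $G$. On the other hand, every $y\in V(F)$ is an end of a Hamilton path of $G$, by maximality, and deleting $\Omega$ from this path leaves at most $p$ paths. So a minimum path cover has exactly $p$ paths, and every vertex of $F$ is an end in some minimum path cover. In any such cover, ends of different paths are non-adjacent.

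Let $P_1,\dots,P_p$ be a minimum path cover, with $P_i$ oriented from $a_i$ to $b_i$. A one-vertex path has $a_i=b_i$, and this vertex counts twice as an end. Put $A=\{a_1,\dots,a_p\}$ and $B=\{b_1,\dots,b_p\}$. We write $u^-$ and $u^+$ for the predecessor and successor of $u$ on its path. For $X\subseteq V(F)$, let $X^-$ and $X^+$ consist of those predecessors and successors of vertices of $X$ that exist. Note that $X^-\cap B=\emptyset$. The subpath of $P_i$ between $u$ and $v$ is $uP_iv$.

We use the rotations of P\'osa~\cite{posa76}. Suppose that $u\in V(P_r)$ and $u\sim a_i$; then $u\ne a_r$. The \emph{rotation along $a_iu$} replaces the edge $u^-u$ by $a_iu$. If $r=i$, it turns $P_i$ into a path from $u^-$ to $b_i$ on the same vertices. If $r\ne i$, it turns $P_i$ and $P_r$ into $a_rP_ru^-$ and $b_iP_ia_iuP_rb_r$. In both cases we get a minimum path cover in which the end $a_i$ is replaced by $u^-$ and the other ends are unchanged.

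Call $P_i$ \emph{closed} if $F[V(P_i)]$ is Hamiltonian or has at most two vertices.

\begin{CLA}\label{cl:rot}
If $u\in V(P_r)$, $u\sim a_i$ and $u^-\sim b_l$, then $r=i=l$ and $P_l$ is closed.
\end{CLA}

\begin{proof}
After the rotation along $a_iu$, the vertices $u^-$ and $b_l$ are ends of different paths unless $r=i=l$. In that case they are adjacent ends of a Hamilton path of $F[V(P_l)]$.
\end{proof}

\begin{CLA}\label{cl:Q}
Let $Q$ be the set of vertices of $F$ with at least two neighbors in $A$. Then $Q^-\cup B$ is an independent set of size $|Q|+p$.
\end{CLA}

\begin{proof}
The size is as stated because $Q\cap A=\emptyset$. Let $u\in Q\cap V(P_r)$, and choose $a_i\sim u$ with $i\ne r$. By Claim~\ref{cl:rot}, $u^-$ has no neighbor in $B$.

Suppose that $u^-\sim w^-$ for some $w\in Q\cap V(P_s)$. By symmetry, we may assume that $u$ precedes $w$ if $r=s$. Choose $a_l\sim w$ with $l\ne i$. If $r=s$, replace $P_r$ by $a_rP_ru^-w^-P_ru$ and $wP_rb_r$. If $r\ne s$, replace $P_r$ and $P_s$ by $a_rP_ru^-w^-P_sa_s$, $uP_rb_r$ and $wP_sb_s$. We now have $p+1$ paths. The edge $a_iu$ joins ends of two different paths, and after it is added, so does $a_lw$. This gives a path cover with $p-1$ paths, a contradiction.
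\end{proof}

Each part of the theorem uses a different choice of the cover.

\medskip
\noindent\textbf{Part (1).}
Choose the cover with $b_p=y$, and let $I=A\setminus\{a_p\}$. By Claim~\ref{cl:rot}, $y$ has no neighbor in $N_F(I)^-$. It also has none in $B\setminus\{y\}$. Since $y\notin I\cup N(I)$,
\[
n-1-\deg(y)\ge|N_F(I)|+\omega=|N(I)|\ge t(|I|+1)=tp.
\]

\medskip
\noindent\textbf{Part (2).}
Choose the cover to maximize $\sum_i|V(P_i)|^2$, and let $X=N_F(A)^-\cup B$.

\begin{CLA}\label{cl:X}
For each $l\in[1,p]$, the component of $G[X]$ containing $b_l$ lies in $V(P_l)$.
\end{CLA}

\begin{proof}
If $P_l$ is not closed, then $b_l$ is isolated in $G[X]$ by Claim~\ref{cl:rot}. So let $P_l$ be closed, and let $z\in V(P_l)$. As $z$ is an end of a Hamilton path of $F[V(P_l)]$, it is not adjacent to an end of another path in any minimum path cover containing $P_l$. Hence a neighbor of $z$ in $X\setminus V(P_l)$ has the form $u^-$, where $u\in V(P_r)$, $r\ne l$ and $u\sim a_i$ for some $i$. Moreover $i=l$, since otherwise the rotation along $a_iu$ keeps $P_l$ and makes $u^-$ an end.

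If $|V(P_r)|\le|V(P_l)|$, the rotation along $a_lu$ moves vertices from $P_r$ to $P_l$, and so increases the sum of squares. Otherwise, replace the edge $u^-u$ of $P_r$ by $u^-zP_la_lu$, and keep the rest of $P_l$ as a path. This increases the sum of squares, or reduces the number of paths if $z=b_l$. These contradictions show that $z$ has no neighbor in $X\setminus V(P_l)$.
\end{proof}

By Claim~\ref{cl:X} and toughness, $n-|X|\ge tp$. Also $|X|-1=|N_F(A)|+\omega=|N(A)|\ge tp$. These two integers have sum $n-1$, so $\lfloor\frac{n-1}2\rfloor\ge tp$.

\medskip
\noindent\textbf{Part (3).}
Now $t>6$ and $p>\frac t2+2$. Choose the cover to maximize $\sum_i(\deg(a_i)+\deg(b_i))$, where degrees are taken in $G$, and orient it so that $\deg(a_i)\ge\deg(b_i)$ for all $i$. By rotation,
\begin{equation}\label{eq:rot}
\deg(u^-)\le\deg(a_i)\quad\text{for all }u\in N_F(a_i).
\end{equation}
Let $I=\{a\in A:\deg(a)\le\frac{3n}t\}$ and $h=p-|I|$.

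\begin{CLA}\label{cl:h}
We have $h<\frac t2$, $|I|\ge3$ and $t|I|-h\ge tp-\frac{t^2}2$.
\end{CLA}

\begin{proof}
Let $q=|Q\cup\Omega|$. Claim~\ref{cl:Q} gives $q\le\alpha(G)\le\frac n{t+1}$. Outside $Q\cup\Omega$, the vertices of $A\setminus I$ have disjoint neighborhoods. Hence
\[
h\le\frac{n-q}{3n/t-q}\le\frac{n-n/(t+1)}{3n/t-n/(t+1)}=\frac{t^2}{2t+3}.
\]
So $(t+1)h<\frac{t^2}2$, and all three assertions follow from this and $|I|=p-h$.
\end{proof}

Relabel so that $a_1$ has largest degree in $I$ and $a_2$ has largest degree in $I'=I\setminus\{a_1\}$. For $i\in\{1,2\}$, let $Z_i=\{v\in V(G):\deg(v)\le\deg(a_i)\}\subseteq V(F)$. By Claim~\ref{cl:h}, it suffices to find $i\in\{1,2\}$ with
\begin{equation}\label{eq:goal}
|Z_i|\ge\max\{\deg(a_i),\ t|I|-h\},
\end{equation}
since $j=|Z_i|$ then satisfies $d_j=\deg(a_i)\le\min\{j,\frac{3n}t\}$.

\medskip
\noindent\textbf{Case 1: $|N_F(I')\setminus N(a_1)|\ge h$.}

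By~\eqref{eq:rot}, $Z_1$ contains $N_F(I)^-$. It also contains $b_l$ for each $a_l\in I$. Thus
\[
|Z_1|\ge|N_F(I)|+|I|=|N(I)|-h+1.
\]
As $|N(I)|\ge\deg(a_1)+h$ and $|N(I)|\ge t|I|$, we obtain~\eqref{eq:goal} for $i=1$.

\medskip
\noindent\textbf{Case 2: $|N_F(I')\setminus N(a_1)|<h$.}

Let $s=|N(I')|$. Then $s\ge\deg(a_2)$, and $s\ge t|I|$ because $a_1\notin I'\cup N(I')$. So it suffices to show $|Z_2|\ge s$. By Claim~\ref{cl:h},
\[
\omega+h<|I|+2h<\frac s6+\frac s3=\frac s2.
\]
The set $W=(N_F(I')\cap N(a_1))^-$ is independent by Claim~\ref{cl:Q}, and $|W|\ge s-\omega-h\ge\frac s2$. Therefore $|N_F(W)|\ge t|W|-\omega\ge2s$.

Let $z\in N_F(W)$, say $z\sim u^-$ with $u\in N_F(a_l)$ and $a_l\in I'$. Rotate along $a_lu$, orient the new cover so that $u^-$ is a first vertex, and rotate along $u^-z$. In total, the end $a_l$ is replaced by a vertex $z'$, where $zz'$ is an edge of the intermediate cover. The choice of the cover gives $z'\in Z_2$. If $zz'$ is an edge of the original cover, then $z\in Z_2^+\cup Z_2^-$, with superscripts referring to the original cover. Otherwise $z\in\{a_l,u\}$, and $u\in Z_2^+$ by~\eqref{eq:rot}. Hence
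\[
N_F(W)\subseteq Z_2^+\cup Z_2^-\cup I'.
\]
The vertices of $I'$ lie in $Z_2$ and have no predecessors, so $|Z_2^-|+|I'|\le|Z_2|$. Thus $2s\le|N_F(W)|\le2|Z_2|$, and~\eqref{eq:goal} holds for $i=2$.
\qqed

\section{Proof of Theorem~\ref{thm:posa}}

Let $u$ be a vertex of a graph and $Y$ be a set of vertices not containing $u$. A \emph{$(u,Y)$-fan} is a set of paths from $u$ to $Y$ that pairwise share only $u$, each meeting $Y$ only in its last vertex. These last vertices are the \emph{ends} of the fan. We need Menger's theorem in the following form, due to Perfect~\cite{perfect}.

\begin{THM}\label{thm:fan}
The ends of any $(u,Y)$-fan are among the ends of some $(u,Y)$-fan of maximum size. This maximum size equals the minimum size of a set of vertices that avoids $u$ and meets every path from $u$ to $Y$.
\end{THM}

\noindent\emph{Proof of Theorem~\ref{thm:posa}.}
For $t\le6$ the result follows from Theorem~\ref{thm:chvatal}. So let $t>6$, put $\beta=\frac nt$, and suppose that $G$ is not Hamiltonian. Label the vertices $v_1,\dots,v_n$ so that $\deg(v_i)=d_i$. A vertex is \emph{small} if its degree is at most $3\beta$. Then
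\begin{equation}\label{eq:small}
d_j>j\quad\text{whenever $v_j$ is small},
\end{equation}
since otherwise $i=d_j$ satisfies $d_i\le i\le3\beta<\frac n2$. We will choose a cycle that misses only small vertices and favors vertices of low index, and use it to construct a cutset that violates toughness.

Give each cycle $C$ an orientation. We write $u\rC v$ and $u\lC v$ for the paths from $u$ to $v$ along and against the orientation. Call $C$ \emph{maximal} if $V(C)$ is not properly contained in the vertex set of a cycle. Let $C$ be maximal and $H$ be a component of $G-V(C)$. For distinct $c,c'\in N(H)$, let $cHc'$ denote a path from $c$ to $c'$ whose interior is nonempty and lies in $H$. As in the proof of Chv\'atal and Erd\H{o}s~\cite{CE}, maximality implies that no two vertices of $N(H)$ are consecutive on $C$ and that their successors are pairwise non-adjacent. In particular $N(H)$ is a cutset, and
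\begin{equation}\label{eq:att}
2t\le|N(H)|\le\alpha(G)<\beta.
\end{equation}
Once $C$ and $H$ are fixed, we put $f=|N(H)|$ and list $N(H)$ as $c_1,\dots,c_f$ along $C$, with indices modulo $f$. The \emph{arc} $J_i$ is the nonempty set of interior vertices of $c_i\rC c_{i+1}$.

The first claim is proved by Veldman's $D_\lambda$-cycle argument~\cite{veldman}, which we include for completeness.

\begin{CLA}\label{cl:start}
Some cycle of $G$ misses only small vertices.
\end{CLA}

\begin{proof}
Choose a cycle $C$ that minimizes the largest order $\lambda$ of a component of $G-V(C)$, and subject to this, the number of components of order $\lambda$. We may take $C$ to be maximal. Let $H$ be a component of order $\lambda$. For $X\subseteq V(C)$, let $\widehat X$ consist of $X$ and the vertices of all components of $G-V(C)$ that have a neighbor in $X$. We have $|\widehat{J_i}|\ge\lambda$, as otherwise $c_iHc_{i+1}\rC c_i$ would be a better choice. Let $X_i$ be the shortest initial segment of $J_i$ with $|\widehat{X_i}|\ge\lambda$.

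Suppose that $\widehat{X_i}\cap\widehat{X_k}\ne\emptyset$ with $i\ne k$. Then some path $P$, possibly an edge, joins a vertex $x_i\in X_i$ to a vertex $x_k\in X_k$ and has no interior vertex on $C$. Any such path avoids $H$. Let $X_i'$ and $X_k'$ be the parts of $X_i$ and $X_k$ strictly before $x_i$ and $x_k$, and choose $P$ with $|X_i'|+|X_k'|$ minimum. The cycle $C'=c_iHc_k\lC x_iPx_k\rC c_i$ satisfies $V(C)\setminus V(C')=X_i'\cup X_k'$. By the choice of $P$, no component of $G-V(C')$ meets both $X_i'$ and $X_k'$. A component meeting one of them therefore lies in $\widehat{X_i'}$ or $\widehat{X_k'}$, and has order less than $\lambda$. Every other component lies in a component of $G-V(C)$. Since $C'$ meets $H$, this contradicts the choice of $C$.

So the sets $\widehat{X_i}$ are disjoint, and $\lambda\le\frac nf\le\frac\beta2$. By~\eqref{eq:att}, every vertex outside $C$ has degree less than $\lambda+\beta<3\beta$.
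\end{proof}

Among the cycles that miss only small vertices, choose $C$ to maximize the \emph{weight} $\sum_{v_i\in V(C)}2^{-i}$. Then $C$ is maximal. Let $j$ be the largest index with $v_j\notin V(C)$, and let $H$ be the component of $G-V(C)$ containing $v_j$. Define
\[
T=\{v_1,\dots,v_j\}\cap V(C),\qquad L=V(G)\setminus(V(C)\cup V(H)),\qquad g=|L|.
\]
We have $j=|T|+g+|V(H)|$, and~\eqref{eq:small} gives $j+1\le d_j\le|V(H)|-1+f$. Hence
\begin{equation}\label{eq:T}
|T|+g\le f-2.
\end{equation}
Put $\mu=\frac{2\beta-g}3$ and $\sigma=\frac n\mu$. By~\eqref{eq:att} and~\eqref{eq:T}, $3\mu>\beta>2t$. As $n=\frac t2(3\mu+g)$, it follows that
\begin{equation}\label{eq:sigma}
\sigma=\frac{3t}2\left(1+\frac g{3\mu}\right)\le\frac{3t}2+\frac{3g}4.
\end{equation}

\begin{CLA}\label{cl:drop}
There is no cycle $C'$ meeting $H$ such that $D=V(C)\setminus V(C')$ has at most $3\mu$ vertices and is disjoint from $T\cup N(H)$.
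\end{CLA}

\begin{proof}
Suppose that $C'$ exists. We may take it to be maximal. No edge joins $D\cup L$ to $H$, so a component of $G-V(C')$ that meets $D$ lies in $D\cup L$. By~\eqref{eq:att} applied to $C'$, each vertex of $D$ has degree less than $3\mu+g+\beta=3\beta$. Thus $C'$ misses only small vertices. Compared with $C$, it gains a vertex of index at most $j$ and loses only vertices of index greater than $j$. So it has larger weight, a contradiction.
\end{proof}

Let
\[
I=\{i\in[1,f]:|J_i|\le\mu\text{ and }|J_i\cap T|=1\}\quad\text{and}\quad r=|I|.
\]
For $i\in I$, let $u_i$ be the vertex of $J_i\cap T$.

\begin{CLA}\label{cl:r}
We have $r\ge f+2+g-\sigma\ge5+\frac g4$.
\end{CLA}

\begin{proof}
If $J_i\cap T=\emptyset$, then $|J_i|>3\mu$, by Claim~\ref{cl:drop} applied to $c_iHc_{i+1}\rC c_i$. Therefore $|J_i\cap T|+|J_i|/\mu$ is at least $2$ for $i\notin I$, and at least $1$ for $i\in I$. Summing gives $|T|+\sigma\ge2f-r$. The first inequality now follows from~\eqref{eq:T}, and the second from~\eqref{eq:sigma}, $f\ge2t$ and $t>6$.
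\end{proof}

We will separate the vertices $u_i$ from each other and from $H$. The cutset is similar in spirit to those of Watkins and Mesner~\cite{WM} for vertices that lie on no common cycle.

For $i\in I$, an \emph{$i$-fan} is a $(u_i,V(C)\setminus J_i)$-fan in $G[V(C)]$. If $z$ and $z'$ are two ends of an $i$-fan, then $zU_iz'$ denotes the union of the two corresponding paths. This path contains $u_i$ and has its interior in $J_i$. Let $R_i$ be the set of vertices $z\in V(C)\setminus(J_i\cup\{c_i,c_{i+1}\})$ such that some $i$-fan has ends $c_i$, $c_{i+1}$ and $z$. Call a subpath of $C$ \emph{short} if it has at most $\mu$ interior vertices and none of them is in $T$.

\begin{CLA}\label{cl:short}
Let $i\in I$ and $z\in R_i$. No short path joins $z$ to a vertex of $N(H)\setminus\{z\}$. In particular, $R_i\cap J_k=\emptyset$ for all $k\in I$.
\end{CLA}

\begin{proof}
Otherwise take a shortest such path. Its interior avoids $N(H)$. Reversing the orientation if necessary, we may write it as $c_l\rC z$. Then $z\in J_l\cup\{c_{l+1}\}$, so $l\ne i$. The cycle
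\[
z\rC c_iHc_l\lC c_{i+1}U_iz
\]
omits from $C$ only interior vertices of $c_l\rC z$ and vertices of $J_i\setminus\{u_i\}$. This contradicts Claim~\ref{cl:drop}. The last assertion holds because, for $k\in I$, each vertex of $J_k$ is joined to $c_k$ or $c_{k+1}$ by a short path.
\end{proof}

Partition $V(C)$ into at most $\lceil\sigma\rceil$ subpaths of $C$ with at most $\lceil\mu\rceil$ vertices each. Then split these subpaths immediately before each vertex of $T$. We obtain at most $|T|+\sigma+1$ short paths, which we call \emph{blocks}.

\begin{CLA}\label{cl:block}
Let $i,k\in I$, and let $z\in R_i$ and $z'\in R_k$ be distinct vertices of one block. Then $i=k$, and no $i$-fan has both $z$ and $z'$ as ends.
\end{CLA}

\begin{proof}
We may assume that $z\rC z'$ lies in the block. By Claim~\ref{cl:short} applied to both $z$ and $z'$, the block avoids $N(H)$. So it lies in a single arc, which is neither $J_i$ nor $J_k$. If the claim fails, let
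\[
C'=\begin{cases}
z'\rC c_iHc_{i+1}\rC zU_iz' & \text{if $i=k$},\\[2pt]
z'\rC c_iU_iz\lC c_{k+1}Hc_{i+1}\rC c_kU_kz' & \text{if $J_i$ precedes $J_k$ on $z'\rC z$},\\[2pt]
z'\rC c_kHc_{i+1}\rC zU_ic_i\lC c_{k+1}U_kz' & \text{if $J_k$ precedes $J_i$ on $z'\rC z$}.
\end{cases}
\]
In each case $C'$ is a cycle meeting $H$. It omits from $C$ only interior vertices of $z\rC z'$ and vertices of $(J_i\cup J_k)\setminus\{u_i,u_k\}$. This contradicts Claim~\ref{cl:drop}.
\end{proof}

Let $S_0$ be the set of vertices that belong to $R_i$ for at least two indices $i\in I$. For $i\in I$, put
\[
Y_i=\big(V(C)\setminus(J_i\cup S_0)\big)\cup\{c_i,c_{i+1}\}.
\]
The paths $u_i\lC c_i$ and $u_i\rC c_{i+1}$ form a $(u_i,Y_i)$-fan in $G[J_i\cup Y_i]$. By Theorem~\ref{thm:fan}, this graph has a maximum $(u_i,Y_i)$-fan with $c_i$ and $c_{i+1}$ among its ends. Let $E_i$ be the set of its other ends. This fan is an $i$-fan, so $E_i\subseteq R_i\setminus S_0$. Also by Theorem~\ref{thm:fan}, some set $S_i$ of $|E_i|+2$ vertices avoids $u_i$ and meets every path from $u_i$ to $Y_i$ in $G[J_i\cup Y_i]$. It consists of one vertex from each path of the fan, so $S_i\subseteq J_i\cup\{c_i,c_{i+1}\}\cup E_i$. Define
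\[
S=L\cup S_0\cup\bigcup_{i\in I}S_i.
\]

\begin{CLA}\label{cl:size}
We have $|S|\le3r+3t-3+\frac g2$.
\end{CLA}

\begin{proof}
By the definition of $S_0$, the sets $S_0$ and $E_i$ for $i\in I$ are pairwise disjoint. Two distinct vertices of their union either lie in the same $E_i$, or lie in $R_i$ and $R_k$, respectively, for some $i\ne k$. By Claim~\ref{cl:block}, they lie in different blocks. Using~\eqref{eq:T}, Claim~\ref{cl:r} and~\eqref{eq:sigma} in turn, we get
\begin{align*}
|S|&\le g+(|T|+\sigma+1)+2r\le f-1+\sigma+2r\\
&\le3r-3-g+2\sigma\le3r+3t-3+\frac g2.\qedhere
\end{align*}
\end{proof}

\begin{CLA}\label{cl:comp}
We have $c(G-S)\ge r+1$.
\end{CLA}

\begin{proof}
Let $i\in I$. By Claim~\ref{cl:short}, $J_i$ is disjoint from $S_0$ and from $S_k$ for each $k\in I\setminus\{i\}$. Hence $u_i\notin S$. Since $H$ has no neighbor in $J_i$, we have $N(J_i)\subseteq L\cup S_0\cup Y_i$. By the choice of $S_i$, the component of $G-S$ containing $u_i$ therefore lies in $J_i$. This gives $r$ components, and $H$ lies in another one.
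\end{proof}

Claims~\ref{cl:r}, \ref{cl:size} and~\ref{cl:comp} give $c(G-S)\ge2$ and
\[
t\cdot c(G-S)-|S|\ge(t-3)r-2t+3-\frac g2\ge5(t-3)+\frac{3g}4-2t+3-\frac g2\ge3t-12>0.
\]
Thus $G$ is not $t$-tough, and this contradiction proves Theorem~\ref{thm:posa}.
\qqed

\end{document}
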